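# Scalable Algorithmic-Level Error Correction: Linear-Length Recovery and a Sharp Threshold for Quantum Signal Processing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum signal processing (QSP) realizes polynomial transforms of block-encodings, but it relies on accurate phase rotations. When all phases are scaled by an unknown factor $1+\epsilon$, an equally noisy recovery sequence can restore the measurement probabilities to order $k$. The best known recovery of a general length-$d$ sequence has length $O(2^kd^{k^2+1})$, and $\Omega(d^2)$ was conjectured to be necessary even for $k=1$. We prove that $(8k+2)d+4k(k+1)$ queries suffice, which disproves the conjecture. The same bound holds for arbitrary known error profiles, for which it is optimal up to a constant when $k\le d$. We also treat errors of constant size. With inverse queries, accuracy $\delta$ is reached for all $|\epsilon|\le\epsilon_0<1$ using $O((d+\Lambda)\Lambda^{1+\eta})$ queries, where $\Lambda=\log(d/\delta)$ and $\eta>0$ is arbitrary. The threshold $\epsilon_0=1$ is sharp. Without inverse queries the threshold is unchanged, but a cost polynomial in $1/\delta$ is necessary and sufficient.

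## I. Introduction

Block-encodings and polynomial transforms give quantum algorithms a common structure with quantifiable cost [1,2]. Joven *et al.* [3] propose them as a basis for scalable quantum computational science. Their treatment of robustness rests on an error tradeoff between the two ingredients and on the algorithmic-level error correction (ALEC) of Tan, Liu, Tran and Chuang [4,5]. In ALEC, every phase suffers the error $\phi\to(1+\epsilon)\phi$. A second noisy sequence is appended to cancel its effect for all values of the signal.

The known form of ALEC does not scale. For a length-$d$ sequence with $n_\phi$ distinct phases, order-$k$ recovery takes $O(2^kn_\phi^{k^2}d)$ queries [5]. In general $n_\phi$ is of order $d$, so first-order recovery already costs $O(d^2)$ and removes a quadratic speedup. Ref. [5] gives an $\Omega(d^2)$ lower bound under an extra hypothesis on the residual error and conjectures that the hypothesis is unnecessary. It also asks how large the tolerable error can be made.

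In this work, we show that recovery can be linear in $d$ and polynomial in $k$, and we determine the threshold for uniform recovery. Table I summarizes the results.

| Task | Previous [5] | This work |
|---|---|---|
| First order | $O(d^2)$, conjectured optimal | $10d+8$ |
| Order $k$ | $O(2^kd^{k^2+1})$ | $(8k+2)d+4k(k+1)$ |
| Order $k\le d$, general error profiles | not treated | $\Theta(kd)$ |
| Fixed error range, inverse queries | not treated | $O((d+\Lambda)\Lambda^{1+\eta})$ |
| Fixed error range, no inverse queries | threshold open | threshold $1$, cost $\delta^{-\Theta(1)}$ at fixed $d$ |

*Table I. Query cost of recovery for general phases.*

Other work on noisy QSP concerns different errors. Ensemble averaging mitigates random phase errors at a sampling cost [6], and operator-Lipschitz bounds control errors in the encoded matrix [7]. Composite pulses that tolerate systematic phase errors are known near a nominal pulse area [8], whereas ALEC must work for every signal.

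Section II fixes the model and states the results. Section III treats recovery order by order, and Sec. IV treats errors of constant size. Applications follow in Sec. V and open problems in Sec. VI.

## II. Quest for Scalable Recovery

### A. A Primer and Notations

**Sequences and noise.** Let $W=e^{i\theta X}$ be the signal operator and let $S(\phi)=e^{i\phi Z}$. A QSP sequence of length $d\ge1$ is

$$U_{\vec\phi}=S(\phi_0)\prod_{j=1}^dWS(\phi_j).$$

Put $s=1+\epsilon$. When asked for a phase $\psi\in\mathbb R$, the hardware applies $S(s\psi)$. A *forward word* is a noisy sequence $V_\epsilon=U_{s\vec\psi}$, with $\vec\psi$ independent of $\theta$ and $\epsilon$. This is the model of Ref. [5].

A *two-way word* may also use $W^\dagger=ZWZ$, which is available if the signal circuit can be reversed or if one exact Pauli $Z$ gate is in the gate set. Length always counts queries. We write $p[V]=|\langle0|V|0\rangle|^2$.

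**Rotated axes.** Let $c=\cos2\theta$, $\sigma=\sin2\theta$ and $\mathrm{Ad}_g\xi=g\xi g^{-1}$. Then

$$\mathrm{Ad}_WZ=cZ+\sigma Y,\qquad \mathrm{Ad}_WY=cY-\sigma Z. \tag{1}$$

We also define

$$Y_\alpha=\mathrm{Ad}_{S(\alpha)}Y=\cos2\alpha\,Y+\sin2\alpha\,X,\qquad Z_\alpha=\mathrm{Ad}_{S(\alpha)W}Z=cZ+\sigma Y_\alpha .$$

### B. Main Results

The first result allows the faulty sequence to have any known *error profile* $\vec\phi(\epsilon)$. The case $\vec\phi(\epsilon)=(1+\epsilon)\vec\phi$ is the original ALEC problem.

**Theorem 1. Linear-length recovery.** Let $U_\epsilon=U_{\vec\phi(\epsilon)}$ have length $d$, with each $\phi_j(\epsilon)$ smooth and real. For every $k\ge1$ there is a forward word $R_\epsilon$ of length at most $(8k+2)d+4k(k+1)$ such that, for all $\theta$,

$$U_\epsilon R_\epsilon=\pm U_0\,e^{i\chi(\theta,\epsilon)Z}+O(\epsilon^{k+1})$$

with $\chi$ real. In particular,

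$$p[U_\epsilon R_\epsilon]=p[U_0]+O(\epsilon^{k+1}). \tag{2}$$

Taking $k=1$ disproves the conjecture of Ref. [5]. Our first-order $\chi$ is affine in $\cos2\theta$, whereas the conditional lower bound there assumes a residual of degree zero in $\cos\theta$.

**Theorem 2. Optimality for general profiles.** For all $d\ge2$ and $k\ge1$, there is an error profile for which every forward or two-way word satisfying Eq. (2) has length at least $k(d-1)-1$.

For errors of constant size, fix an interval $\mathcal I=[s_-,s_+]$ with $0<s_-<s_+$, and put $D(a,b)=S(a+b\cos2\theta)$.

**Theorem 3. Uniform recovery.** Fix $\eta>0$. Given $\vec\phi\in\mathbb R^{d+1}$, define $a,b\in[-\pi/2,\pi/2)$ by

$$a\equiv\phi_d+\phi_{d-2}+\cdots,\qquad b\equiv\phi_{d-1}+\phi_{d-3}+\cdots\pmod\pi .$$

For $0<\delta<1/2$ and $\Lambda=\log(d/\delta)$, there are a fixed sign and a two-way word $V_\epsilon$ of length $N=O((d+\Lambda)\Lambda^{1+\eta})$ with

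$$\big\|V_\epsilon\mp U_{\vec\phi}D(a,b)^{-1}\big\|\le\delta\qquad\text{for all }\theta\text{ and all }s\in\mathcal I. \tag{3}$$

The implied constant depends only on $\mathcal I$ and $\eta$.

The corresponding appended recovery is the two-way word $U_{s\vec\phi}^{-1}V_\epsilon$. The factor $D(a,b)$ is known, does not depend on $\epsilon$, and does not affect $p$. When $a=b=0$, the whole unitary is recovered up to sign.

**Theorem 4. The cost of having no inverse.**

(a) There is $\nu=\nu(\mathcal I)$ such that every two-way word of length $N$ is approximated within $\delta$, for all $\theta$ and $s\in\mathcal I$, by a forward word of length $O(N^{1+\nu}\delta^{-\nu})$. For $\mathcal I=[1-\epsilon_0,1+\epsilon_0]$ with $\epsilon_0<1/3$, one can take $1/\nu=-\log_2(2\sin(\pi\epsilon_0/2))$.

(b) Let $U_{\vec\phi}$ have length $d$. If a forward word $V_\epsilon$ of length $N>d$ satisfies $|p[V_\epsilon]-p[U_{\vec\phi}]|\le\delta$ for all $\theta$ and $s\in\mathcal I$, then

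$$N\ge(2\delta)^{-\omega/2},\qquad \omega=\frac2\pi\arcsin\frac{s_+-s_-}{s_++s_-}.$$

Part (b) applies to every forward recovery that makes at least one query.

**The threshold.** In both models, arbitrarily accurate recovery is possible on $|\epsilon|\le\epsilon_0$ for every $\epsilon_0<1$, and on every bounded range of over-rotations.

The value $1$ cannot be included. At $\epsilon=-1$ every word is a power $W^m$, with $p=\cos^2m\theta$. A target not of this form has positive distance from this family. Indeed, only finitely many $m$ have $|m|\le d$, and for the others the coefficients of $e^{2im\theta}$ differ by $1/4$.

## III. Order-by-Order Recovery and Construction Techniques

Our strategy is to carry the error along the sequence while keeping its degree in the signal low. Section III A defines the group in which the error is kept, and Sec. III B shows how to steer it. Sections III C and III D prove Theorems 1 and 2.

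### A. A Group of Low-Degree Errors

We work modulo $\epsilon^{k+1}$. Let $\mathfrak g_j$ consist of the functions $i(xX+yY+zZ)$ in which $x,y,z$ are real trigonometric polynomials of degree at most $j$ in $2\theta$, with $x,y$ odd and $z$ even. Since $[\mathfrak g_j,\mathfrak g_l]\subset\mathfrak g_{j+l}$,

$$\mathfrak n=\bigoplus_{j=1}^k\epsilon^j\mathfrak g_j$$

is a nilpotent Lie algebra. Its group $\mathcal N=\exp\mathfrak n$ is invariant under conjugation by each constant $S(\phi)$. For $M>0$, the substitution $\Delta_M:\epsilon\mapsto\epsilon/M$ is an automorphism.

Let $\mathfrak k\subset\mathfrak n$ be the ideal of elements that vanish at $\theta=0$ and $\theta=\pi/2$. It is spanned by

$$i\epsilon^j\sigma c^mX,\quad i\epsilon^j\sigma c^mY\quad(0\le m\le j-1),\qquad i\epsilon^j\sigma^2c^mZ\quad(0\le m\le j-2). \tag{4}$$

**Elementary words.** For $q\in\mathbb Z$ and $\alpha\in\mathbb R$, the identity $S(\pi/2)WS(-\pi/2)=W^{-1}$ gives

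$$
\begin{aligned}
S(s\pi q)&=\pm e^{i\pi q\epsilon Z},\\
S(s\alpha)\,W\,S\big(s\pi(q+\tfrac12)\big)\,W\,S\big(-s(\alpha+\tfrac\pi2)\big)&=\pm e^{i\alpha\epsilon Z}\,e^{i\pi(q+\frac12)\epsilon Z_\alpha}\,e^{-i(\alpha+\frac\pi2)\epsilon Z}.
\end{aligned}\tag{5}
$$

These forward words have lengths $0$ and $2$. They lie in $\mathcal N$ up to a sign, which we suppress in this section.

### B. Steering with Four Queries per Constraint

**Lemma 1.** Let $\mathfrak m\subset\mathfrak n$ be a subalgebra of codimension $r$, graded by powers of $\epsilon$, with $\mathfrak m+\mathfrak k=\mathfrak n$. Put $\mathcal H=\exp\mathfrak m$. For every $B\in\mathcal N$ there is a forward word $G\in\mathcal N$ of length at most $4r$ with $BG\in\mathcal H$.

The proof combines Krener's rank argument [9] with the dilation and return techniques of nonlinear control [10].

*Proof.* Consider the ideal cells $C=e^{i\tau\epsilon Z_\alpha}e^{i\tau'\epsilon Z}$ with $\alpha,\tau,\tau'\in\mathbb R$. Changing $\alpha$ conjugates $C$ by a $Z$ rotation, so

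$$C^{-1}\partial_\alpha C=\mathrm{Ad}_{C^{-1}}(iZ)-iZ. \tag{6}$$

*Step 1: the elements (6) generate $\mathfrak k$.* They lie in $\mathfrak k$ and are polynomials in $\tau,\tau'$. Their span therefore contains the coefficients

$$\epsilon^{m+l}\,\mathrm{ad}_{iZ}^m\,\mathrm{ad}_{iZ_\alpha}^l(iZ),\qquad m\ge0,\ l\ge1 .$$

Direct computation gives

$$\mathrm{ad}_{iZ_\alpha}(iZ)=-2i\sigma Y_{\alpha+\pi/4},\qquad \mathrm{ad}^2_{iZ_\alpha}(iZ)=-4i(\sigma^2Z-c\sigma Y_\alpha).$$

Varying $\alpha$ and $m$ yields $i\epsilon^2\sigma^2Z$, together with all the $X$ and $Y$ elements of Eq. (4) in which the power of $c$ is $0$ or $1$.

A bracket with $i\epsilon^2\sigma^2Z$ exchanges $X$ and $Y$ and multiplies by a nonzero multiple of $\epsilon^2(1-c^2)$. Induction on the power of $c$ gives the remaining $X$ and $Y$ elements. The brackets $[i\epsilon\sigma X,\,i\epsilon^{j-1}\sigma c^mY]$ give the $Z$ elements.

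*Step 2: $r$ cells have full rank.* We claim that for each $l\le r$, the parameters $\tau,\tau'$ of $l$ cells can be fixed so that

$$(\alpha_1,\dots,\alpha_l)\mapsto C_l\cdots C_1\mathcal H\in\mathcal N/\mathcal H$$

is an immersion at some point. The case $l=0$ is trivial. Suppose the claim holds for some $l<r$. The local image is then an embedded submanifold $\Sigma$ of dimension $l$.

Elements of $\mathfrak n$ define vector fields on $\mathcal N/\mathcal H$ through the left action. If all the fields from Eq. (6) were tangent to $\Sigma$, their brackets would be too. By Step 1, so would all the fields from $\mathfrak k$. But the latter span every tangent space, because $\mathfrak k$ is an ideal and hence $\mathfrak k+\mathrm{Ad}_g\mathfrak m=\mathfrak n$ for all $g\in\mathcal N$. This contradicts $l<r$.

Some field (6) is therefore not tangent to $\Sigma$ at some point. Multiplying on the left by the corresponding cell raises the rank there to $l+1$, which proves the claim.

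Write $\Gamma(\vec\alpha)=C_r\cdots C_1$ and let $\vec\alpha^*$ be a point of rank $r$. Then

$$F(\vec\alpha)=\Gamma(\vec\alpha^*)^{-1}\Gamma(\vec\alpha)\,\mathcal H$$

is a local diffeomorphism sending $\vec\alpha^*$ to the identity coset.

*Step 3: realization by noisy gates.* The product defining $F$ has $2r$ factors of the form $e^{i\tau\epsilon Z_\alpha}$ and $2r$ of the form $e^{i\tau\epsilon Z}$. Replace each by the matching word in Eq. (5), with $q=\lfloor M\tau/\pi\rfloor$. This gives a forward word $G_M(\vec\alpha)$ of length $4r$.

As $M\to\infty$, the maps $\vec\alpha\mapsto\Delta_M(G_M(\vec\alpha))\mathcal H$ converge to $F$ in $C^1$ near $\vec\alpha^*$. By the inverse function theorem, their images contain a fixed neighborhood of the identity coset for all large $M$.

Since $\Delta_M(B^{-1})\to I$, some $M$ and $\vec\alpha$ satisfy $\Delta_M(G_M)\in\Delta_M(B^{-1})\mathcal H$. The grading gives $\Delta_M\mathcal H=\mathcal H$, so $BG_M\in\mathcal H$. ∎

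### C. Assembling the Recovery Sequence

We apply Lemma 1 to two subalgebras.

**Passing one query.** Let $\mathfrak m_1=\{\xi\in\mathfrak n:W^{-1}\xi W\in\mathfrak n\}$, which is a graded subalgebra. An element of $\mathfrak g_j$ has

$$z+iy=\sum_{|m|\le j}a_me^{2im\theta}$$

with arbitrary real $a_m$. By Eq. (1), conjugation by $W^{-1}$ fixes $x$ and multiplies $z+iy$ by $e^{-2i\theta}$. The result lies in $\mathfrak g_j$ exactly when $a_{-j}=0$.

Thus $\mathfrak m_1$ has codimension $k$. The element $i\epsilon^j\sin(2j\theta)Y\in\mathfrak k$ has $a_{-j}\ne0$, so $\mathfrak m_1+\mathfrak k=\mathfrak n$.

**Finishing.** Let $\mathfrak m_2$ consist of the elements of $\mathfrak n$ proportional to $Z$. Its codimension is $\sum_{j\le k}2j=k(k+1)$, and Eq. (4) gives $\mathfrak m_2+\mathfrak k=\mathfrak n$.

*Proof of Theorem 1.* Since $W^{-1}=S(\pi/2)WS(-\pi/2)$, the operator $T=U_\epsilon^{-1}U_0$ is a length-$2d$ sequence $U_{\vec\psi(\epsilon)}$ with smooth phases. Let $T_j$ be its prefix ending with $S(\psi_j(\epsilon))$. We construct forward words $V_j=T_jB_j$ with $B_j\in\mathcal N$, starting from $V_0=S(s\psi_0(0))$.

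Given $V_j$, Lemma 1 for $\mathfrak m_1$ supplies a word $G$ of length at most $4k$ with $B'=W^{-1}B_jGW\in\mathcal N$. Set $V_{j+1}=V_j\,G\,W\,S(s\psi_{j+1}(0))$. Then

$$B_{j+1}=S(-\psi_{j+1}(\epsilon))\,B'\,S(s\psi_{j+1}(0)).$$

This lies in $\mathcal N$, because the constant parts of the two phases act by conjugation and the remaining parts belong to $\mathcal N$.

After $2d$ steps we have used at most $2d(4k+1)$ queries. Lemma 1 for $\mathfrak m_2$ then makes the remaining error diagonal with at most $4k(k+1)$ further queries. The resulting word is $R_\epsilon=Te^{i\chi Z}$ modulo $\epsilon^{k+1}$. ∎

### D. A Matching Lower Bound

We use the characterization of QSP in Ref. [2]. Let $P,Q\in\mathbb C[x]$ have degrees at most $d$ and $d-1$, with the parities of $d$ and $d-1$, and let $|P|^2+(1-x^2)|Q|^2=1$ on $[-1,1]$. Then $P(\cos\theta)=\langle0|U_{\vec\phi}|0\rangle$ for some $\vec\phi\in\mathbb R^{d+1}$.

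*Proof of Theorem 2.* Choose $U_0$ with $p[U_0]=(1+c^d)/2$. To see that it exists, remove from $(1\pm c^d)/2$ any factor $1+c=2x^2$ or $1-c=2(1-x^2)$. The quotients are positive on $\mathbb R$, so they are squared moduli of polynomials in $c$. This gives $P$ and $Q$ of the required degrees and parities.

For any word $A$ at $\epsilon=0$, Eq. (1) gives

$$\mathrm{Ad}_AZ=\sigma(\operatorname{Re}h\,X+\operatorname{Im}h\,Y)+zZ,\qquad z=2p[A]-1,\qquad (1-c^2)h\bar h=1-z^2 .$$

Here $h\in\mathbb C[c]$, and the bar conjugates coefficients.

Let $h_j$ belong to the length-$j$ prefix of $U_0$. The top-left entry of this prefix is a polynomial in $\cos\theta$. Its coefficient of degree $j$ is a nonzero multiple of $\prod_{l=1}^{j-1}\cos\phi_l$. This product is nonzero for $j=d$, hence for every $j$. It follows that $\deg h_j=j-1$.

Now let $R_\epsilon$ satisfy Eq. (2), and let $h$ belong to $U_0R_0$. The polynomial $h\bar h=(1-c^{2d})/(1-c^2)$ has simple roots. Therefore $h$ has degree $d-1$ and is coprime to $\bar h$.

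Varying $\phi_j$ rotates $\mathrm{Ad}_{U_0R_0}Z$ about the image of $Z$ under the $j$th prefix. Hence $\partial_{\phi_j}p[U_0R_0]$ is a fixed nonzero multiple of $\sigma^2\operatorname{Im}(\bar h_jh)$.

Suppose that $\sum_{j=1}^{d-1}t_j\partial_{\phi_j}p=0$ with real $t_j$. Then $f=\sum_jt_jh_j$ satisfies $\bar fh=f\bar h$, so $h$ divides $f$. As $\deg f\le d-2$, we get $f=0$ and then $\vec t=0$. The Jacobian $J_{\vec\psi}$ of $p$ in the $d-1$ interior phases is thus injective, where $\vec\psi$ denotes the phases of the recovery.

Keep $\phi_0,\phi_d$ constant, and give the interior phases the errors $\sum_{m=1}^k\epsilon^m\vec t_m$ with $\vec t_m\in\mathbb R^{d-1}$. At order $m$, Eq. (2) equates $J_{\vec\psi}\vec t_m$ to a smooth function of $\vec\psi,\vec t_1,\dots,\vec t_{m-1}$. On the open set where $J_{\vec\psi}$ is injective, it has a smooth left inverse. So any corrected profile is determined by a smooth function of $\vec\psi$.

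The profiles correctable at length $n$ therefore lie in finitely many smooth images of open subsets of $\mathbb R^{n+1}$, one for each pattern of $W$ and $W^\dagger$. These have measure zero in $\mathbb R^{k(d-1)}$ whenever $n+1<k(d-1)$. Almost every profile thus has the stated property. ∎

## IV. Finite Errors and the Recovery Threshold

Taylor coefficients alone do not control an error of fixed size, so we now work uniformly on $\mathcal I$. The linear step adapts Fourier synthesis from ensemble control [11,12], and the iteration is a Newton scheme with shrinking analyticity in the manner of Ref. [13]. Iterative approximation of functions by noiseless QSP appears in Ref. [14]. Sections IV A–C prove Theorem 3, and Sec. IV D proves Theorem 4.

### A. A Norm for Signal-Dependent Errors

Choose $\gamma,\kappa\in(0,1)$ with $(1+\kappa)(1+1/\gamma)\le2+\eta$, and put $u=s/s_+\in(0,1]$. For $\rho\in[1/2,1]$ and a scalar or matrix function $F$, define

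$$\|F\|_\rho=\inf\Big\{\sum_{m,n\in\mathbb Z}\|F_{mn}\|\,e^{\rho(|m|+|n|^\gamma)}\ :\ F=\sum_{m,n}F_{mn}e^{i(m\theta+nu)}\ \text{on }\mathbb R\times\mathcal I\Big\}.$$

This is the quotient norm of a weighted convolution algebra. It is complete, submultiplicative and invariant under adjoints, and it dominates the supremum norm. All constants below depend only on $\mathcal I$ and $\eta$.

A function analytic near $\pm\mathcal I/s_+$ can be multiplied by a Gevrey cutoff of order strictly between $1$ and $1/\gamma$ [15]. It then agrees on $\pm\mathcal I/s_+$ with a Fourier series satisfying $\sum_n|f_n|e^{|n|^\gamma}<\infty$. In particular, $s$ and $1/s$ have finite norm.

Apply this to $\operatorname{sign}(u)$ with an even cutoff. It gives an expansion $i=\sum_nr_ne^{inu}$ on $\mathcal I$ with *real* $r_n$ and a finite weighted sum. Any expansion in $u$ can therefore be rewritten with real coefficients at a constant cost in norm. For real functions $x(s),y(s)$, expanding $(y+ix)/s$ in this way gives

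$$xX+yY=s\sum_nt_nY_{nu/2},\qquad t_n\in\mathbb R,\qquad\sum_n|t_n|e^{\rho|n|^\gamma}=O(\|x\|_\rho+\|y\|_\rho). \tag{7}$$

Let $\mathcal K$ be the group of $SU(2)$-valued functions on $\mathbb R\times\mathcal I$ satisfying

$$F(\theta+\pi)=F(\theta),\qquad F(-\theta)=ZF(\theta)Z,\qquad F(0)=F(\pi/2)=I.$$

It is invariant under conjugation by $W$.

### B. One Round of Refinement

**Lemma 2.** Let $\lambda$ exceed a sufficiently large constant, and suppose $\rho'=\rho-\lambda^{-\kappa}\ge1/2$. If $F\in\mathcal K$ and $\|F-I\|_\rho\le e^{-\lambda}$, then there is a two-way word $G\in\mathcal K$ of length $O(\lambda^{2+\eta})$ with $\|GF-I\|_{\rho'}\le e^{-3\lambda/2}$.

*Proof.* The gate $A_n=S(nu/2)$ is the noisy rotation with nominal phase $n/(2s_+)$. For $m\ge1$ define

$$
\begin{aligned}
\xi_{mn}&=\mathrm{Ad}_{A_nW^m}(isZ)-\mathrm{Ad}_{A_nW^{-m}}(isZ)=2is\sin(2m\theta)\,Y_{nu/2},\\
\zeta_{mn}&=\mathrm{Ad}_{W^mA_nW}(isZ)-\mathrm{Ad}_{W^mA_nW^{-1}}(isZ)=2is\,\sigma\,\mathrm{Ad}_{W^m}Y_{nu/2}.
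\end{aligned}\tag{8}
$$

Each of the four conjugates has norm $O(e^{\rho(2m+|n|^\gamma)})$, uniformly in $\rho$.

*Expanding the error.* Write $E=\log F=i(xX+yY+zZ)$, so that $\|E\|_\rho=O(e^{-\lambda})$. The components are real and $\pi$-periodic, with $x,y$ odd and $z=\sum_{m\ge0}z_m(s)\cos2m\theta$.

Since $z$ vanishes at $0$ and $\pi/2$, its even-indexed coefficients sum to zero, and so do its odd-indexed ones. Comparing coefficients then gives

$$z=-\sigma\sum_{m\ge1}w_m\sin2m\theta,\qquad w_m=2(z_{m+1}+z_{m+3}+\cdots).$$

A geometric sum shows that $\sum_m\|w_m\|_\rho e^{2\rho m}=O(\|z\|_\rho)$.

By Eq. (1), the function $E'=i\sigma\sum_mw_m\mathrm{Ad}_{W^m}Y$ has the same $Z$ component as $E$. Hence $E-E'$ is a sine series in $2\theta$ with only $X$ and $Y$ components. Applying Eq. (7) to the coefficients of both series gives real numbers $t_{mn},t'_{mn}$ with

$$E=\sum_{m,n}(t_{mn}\xi_{mn}+t'_{mn}\zeta_{mn}),\qquad\sum_{m,n}(|t_{mn}|+|t'_{mn}|)\,e^{\rho(2m+|n|^\gamma)}=O(e^{-\lambda}).$$

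*Cancelling it.* Put $L=\lambda^{1+\kappa}$ and keep the terms with $m\le L$ and $|n|^\gamma\le L$. The discarded part has $\rho'$-norm $O(e^{-\lambda}e^{-L\lambda^{-\kappa}})=O(e^{-2\lambda})$.

By Eq. (8), the retained part is a finite sum of terms $t\,\mathrm{Ad}_g(isZ)$, where each $g$ is a two-way word. Let $G$ be the product of the corresponding words

$$g\,S(-st)\,g^{-1}=\exp\big(-t\,\mathrm{Ad}_g(isZ)\big).$$

The norms of the exponents sum to $O(e^{-\lambda})$. For any order of the factors, $G=I-E+O(e^{-2\lambda})$ in the $\rho'$-norm. Thus $\|GF-I\|_{\rho'}=O(e^{-2\lambda})$, which is at most $e^{-3\lambda/2}$ for large $\lambda$.

Every word of even length has the first two symmetries of $\mathcal K$. At $\theta=0$ and $\pi/2$, the exponents are diagonal and cancel in pairs. Hence $G\in\mathcal K$.

*Counting queries.* Group the factors coming from $\xi_{mn}$ by $n$, and order each group by the power of $W$. Adjacent conjugating words then cancel except for $O(1)$ queries, so each of the $O(L^{1/\gamma})$ groups costs $O(L)$.

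Group the factors coming from $\zeta_{mn}$ by $m$. They share the outer conjugation by $W^m$, so each of at most $L$ groups costs $2m+O(L^{1/\gamma})$. The total is $O(L^{1+1/\gamma})=O(\lambda^{2+\eta})$. ∎

### C. Assembling Blocks Across Scales

Correcting each query separately would cost $O(d\Lambda^{2+\eta})$. We save a factor of $\Lambda$ by sharing the expensive rounds among longer blocks.

*Proof of Theorem 3.* Evaluation at $0$ and $\pi/2$ shows that

$$K(a,b)=D(a,b)\,W\,D(b,a)^{-1}W^{-1}$$

lies in $\mathcal K$. It satisfies $D(a,b)WS(\phi)=K(a,b)\,W\,D(b+\phi,a)$.

Start from $(a_0,b_0)=(\phi_0,0)$ and set $(a_j,b_j)=(b_{j-1}+\phi_j,\,a_{j-1})$. Reduce each $a_j$, including $a_0$, modulo $\pi$ into $[-\pi/2,\pi/2)$, which changes only a sign. We obtain

$$\pm U_{\vec\phi}\,D(a_d,b_d)^{-1}=\prod_{j=0}^{d-1}K(a_j,b_j)\,W, \tag{9}$$

and $(a_d,b_d)$ is the pair in the theorem.

Fix a large constant $\lambda_0\ge45$. The paths $t\mapsto K(ta_j,tb_j)$, $0\le t\le1$, start at $I$ and are uniformly bounded and Lipschitz in $\|\cdot\|_1$. Each $K(a_j,b_j)$ is therefore a product of $O(1)$ elements of $\mathcal K$ within $e^{-\lambda_0}$ of $I$.

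This writes Eq. (9) as a product of $n=O(d)$ *cells*, each equal to $W$ or to such an element. Every cell and its inverse have norm at most $2e<6$.

Let $\lambda_\ell=2^\ell\lambda_0$. At level $\ell$, the cells form $\lceil n/2^\ell\rceil$ consecutive blocks of at most $2^\ell$ cells. For each block, with product $T$, we maintain a word $V$ such that

$$F=VT^{-1}\in\mathcal K,\qquad\|F-I\|_{\rho_\ell}\le e^{-\lambda_\ell}.$$

At level zero we take $\rho_0=1$, and $V$ is either $W$ or the empty word.

To pass to the next level, merge neighboring blocks, pairing any leftover block with an empty one. The merged error is $F=F_1T_1F_2T_1^{-1}\in\mathcal K$, and

$$\|F-I\|_{\rho_\ell}\le\big(1+2\cdot36^{2^\ell}\big)e^{-\lambda_\ell}\le e^{-8\lambda_\ell/9}.$$

Two applications of Lemma 2 reduce this to $e^{-2\lambda_\ell}$ with $O(\lambda_\ell^{2+\eta})$ queries. They lower $\rho$ by $O(\lambda_\ell^{-\kappa})$. For large $\lambda_0$, these losses sum to less than $1/2$.

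Stop at the first level with $\lambda_\ell\ge\log(n/\delta)$, and concatenate the words. The errors of unitary factors add, so Eq. (3) holds. The length is at most

$$d+\sum_\ell\big(n2^{-\ell}+1\big)\,O(\lambda_\ell^{2+\eta})=O\big(d\Lambda^{1+\eta}+\Lambda^{2+\eta}\big).\qquad∎$$

### D. From Two-Way to Forward Words

*Proof of Theorem 4(a).* We approximate $W^{-1}$ by nesting a sequence inside itself, a device familiar from fixed-point search [16].

Let $H$ be a forward word. Reversing it and negating its phases gives the forward word $H^\#=ZH^{-1}Z$. At fixed $(\theta,s)$, write $H=S(\mu)e^{i\vartheta X}S(\mu')$ and put $\beta(H)=|\sin\vartheta|$. Then $H^\#=S(-\mu')e^{i\vartheta X}S(-\mu)$, which gives

$$\beta\big(HS(s\phi)H^\#\big)=|\cos s\phi\,\sin2\vartheta|\le2|\cos s\phi|\,\beta(H),\qquad\|HH^\#-I\|=2\beta(H). \tag{10}$$

We claim that some $\phi_1,\dots,\phi_r$ satisfy $\prod_l|2\cos s\phi_l|\le1/2$ throughout $\mathcal I$. The function $v(x)=\log|2\cos x|$ is even and periodic, with mean zero. Its second primitive $v_2$, taken from the origin, is therefore bounded. Uniformly on $\mathcal I$,

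$$\int_0^T(1-\phi/T)\,v(s\phi)\,d\phi=\frac{v_2(sT)}{s^2T}\longrightarrow0\qquad(T\to\infty).$$

For $0\le\phi\le\tau=\pi/(4s_+)$ we have $v(s\phi)\ge\frac12\log2$. For a large fixed $T$, the integral over $[\tau,T]$ is thus at most a negative constant.

This remains true, uniformly in $s$, when $v$ is replaced by the continuous majorant $\max(v,-M)$ with $M$ large. Now approximate the normalized weight on $[\tau,T]$ by $r$ equally weighted quantiles $\phi_l$. By equicontinuity, $\frac1r\sum_lv(s\phi_l)$ stays below a negative constant for all large $r$. The claim follows.

Start from $H=W$ and apply the first relation in Eq. (10) with these phases in turn. Each cycle multiplies the length by $2^r$ and at least halves $\beta$. Length $O(\delta'^{-r})$ therefore gives $\|HH^\#-I\|\le\delta'$.

The word $HH^\#$ begins with $W$. Deleting that letter leaves a $\delta'$-approximation to $W^{-1}$. Substituting it for every inverse query, with $\delta'=\delta/N$, proves the bound with $\nu=r$. For $\epsilon_0<1/3$, using $\phi=\pi/2$ at every step gives the stated exponent. ∎

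The lower bound uses an argument of the kind developed for polynomials with restricted coefficients on arcs [17].

*Proof of Theorem 4(b).* Let $\vec\psi$ be the phases of $V_\epsilon$, and put $\alpha_j=\psi_0+\dots+\psi_{j-1}$. Expansion at $\theta=0$ gives

$$p[V_\epsilon]=1-\theta^2\Big|\sum_{j=1}^Ne^{2is\alpha_j}\Big|^2+O(\theta^3),\qquad p[U_{\vec\phi}]=1-q^2\theta^2+O(\theta^3),$$

where $0\le q\le d$. Consider the even entire function

$$\Phi(s)=\sum_{j,l=1}^N\cos\big(2s(\alpha_j-\alpha_l)\big)-q^2 .$$

We have $|\Phi|\le N^2$ on $\mathbb R$. The difference of the two probabilities is a trigonometric polynomial in $\theta$ of degree at most $2N$. Bernstein's inequality for its second derivative gives $|\Phi|\le2N^2\delta$ on $\pm\mathcal I$.

Let $A=2\max_{j,l}|\alpha_j-\alpha_l|$. Then $e^{iAs}\Phi(s)$ is bounded and analytic in the upper half-plane. Since $N^2-d^2\ge3$, every $y>0$ satisfies

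$$\Phi(iy)\ge2\cosh(Ay)+N^2-2-d^2\ge e^{Ay}.$$

The logarithm of the modulus of a bounded analytic function is at most the Poisson integral of its boundary values. At $y=\sqrt{s_-s_+}$, the Poisson kernel gives $\pm\mathcal I$ the mass

$$\frac2\pi\Big(\arctan\frac{s_+}y-\arctan\frac{s_-}y\Big)=\omega .$$

Hence $0\le\omega\log(2N^2\delta)+(1-\omega)\log N^2$, which rearranges to the stated bound. ∎

Inverse queries escape this argument because they enter the exponential sum with negative signs.

## V. Applications

### A. Block-Encodings and the Error Tradeoff

A block-encoding and its inverse, combined with exact reflections about the encoding subspaces, act as $W^{\pm1}$ on the subspaces associated with each singular value [2]. Our bounds are uniform in $\theta$. They therefore hold in operator norm for singular value transformation whose projector-controlled phases are miscalibrated by the common factor $s$. No further ancilla is needed.

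Ref. [3] balances the block-encoding error $\epsilon_b$ against the approximation error $\epsilon_f(d)$ through $\epsilon_b\sim\epsilon_f(d)/d$. The same worst-case accounting limits the phase error of an unprotected sequence to $|\epsilon|\lesssim\epsilon_f(d)/\sum_j|\phi_j|$.

For the word of Theorem 3, an error of $\epsilon_b$ per query changes the bound in Eq. (3) to $\delta+N\epsilon_b$. Take $\delta=\epsilon_f(d)$. Up to the known phase $D(a,b)$, the total error is $O(\epsilon_f(d))$ provided that

$$\epsilon_b=O\!\left(\frac{\epsilon_f(d)}{(d+\Lambda)\Lambda^{1+\eta}}\right),\qquad|\epsilon|\le\epsilon_0<1 .$$

The tolerance for phase error no longer depends on the degree or the accuracy. The tolerance for block-encoding error tightens only by a polylogarithmic factor.

### B. Search

Fixed-point search raises any initial success probability of at least $w$ to $1-\delta$, using $d=O(w^{-1/2}\log(1/\delta))$ queries [16]. Its guarantee concerns only a measurement probability. As Ref. [5] observes, a recovery of length $d^2$ loses the quantum speedup.

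Theorem 1 retains the $w^{-1/2}$ scaling at every fixed order of correction. Theorem 3 retains it, up to logarithmic factors, under a miscalibration of constant size.

## VI. Conclusion

Algorithmic-level error correction for multiplicative phase errors is scalable in query count. Recovery to any fixed order has constant overhead. With inverse queries, every error range inside $|\epsilon|<1$ can be corrected with polylogarithmic overhead. Without them, the dependence on accuracy is exponentially worse.

Several questions remain open:

- Theorem 1 bounds the number of queries, but not the size of the recovery phases or the classical cost of finding them.
- Theorem 2 concerns general profiles. The factor $k$ might be reducible for the purely multiplicative one.
- The two exponents in Theorem 4 do not match.
- All our results assume that $\epsilon$ is constant during a run. Drifting and stochastic errors will need additional ideas.
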